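# Network effects under arbitrary time-varying heterogeneity: identification and minimax inference in Cox network models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Events in a temporal network cluster both because earlier events induce later ones and because some pairs of nodes are more active for unobserved reasons. The degree-corrected Cox model describes the second mechanism by additive sender and receiver functions. We give every pair its own unobserved baseline process, allow arbitrary dependence between these processes, and determine which network effects can still be learned. For statistics of the tie network the answer is exact. An effect is identified, with no smoothness assumption on the baselines, unless it is the change statistic of a graph potential. Potential effects include inertia and all exponential random graph terms for tie formation, and they are exactly confounded with baselines that jump once. When the baselines have mean-square smoothness $s\ge 1/2$, the minimax rates for the two kinds of effect are $V^{-2s/(4s+1)}$ and $V^{-(2s-1)/(4s+1)}$, where $V$ is an effective sample size. Estimators built from pairs of nearby events attain these rates in a single dependent network. For the first kind of effect we also obtain asymptotic normality and a Wald test.

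## 1. Introduction

Time-stamped interactions are commonly modelled by attaching a counting process to each pair of nodes, or dyad (Butts, 2008; Perry and Wolfe, 2013). A main use of these models is to measure network effects: whether a contact is returned, repeated, or encouraged by a common acquaintance. Unobserved heterogeneity produces similar patterns. Neglected node effects create spurious triadic effects (Juozaitienė and Wit, 2024), and so does neglected block structure (Nakajima, 2026).

Chen et al. (2025) argued that heterogeneity must also be allowed to change over time. Their degree-corrected Cox model gives dyad $(i,j)$ the baseline $\exp\{\alpha_i(t)+\beta_j(t)\}$, and their theory treats independent or conditionally independent dyads. They leave open how to make inference when the baselines are random and have an unknown dependence structure. Behind this problem is a more basic one. Any particular model for the baselines may omit something, so one would like to know which network effects can be separated from heterogeneity of every form.

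This is the network version of the question of true versus apparent contagion (Feller, 1943; Bates and Neyman, 1952; Shalizi and Thomas, 2011). The classical positive answers assume that heterogeneity is constant in time (Heckman and Borjas, 1980; Abbring and van den Berg, 2003). The closest network result is that of Dano, Graham and Sbai Sassi (2026), who identify and estimate transitivity in discrete time with arbitrary but time-invariant dyad effects. Perry and Wolfe (2013) allow time-varying baselines, but only one for each sender.

For Hawkes processes, Chen et al. (2023) and Mossel and Sridhar (2026) detect excitation against varying backgrounds, and Jung and Lee (2026) study spurious excitation caused by common signals. The preprint arXiv:2612.26908 characterises the linear Hawkes processes that are Cox processes. We know of no classification of the identifiable network effects, and no optimal rates for them, under unrestricted time-varying dyad heterogeneity.

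Our contributions are as follows.

- **Identification.** We split the coefficient into an *order-sensitive* part and a *potential* part. The first is identified under arbitrary bounded baseline processes. For statistics of the tie network, the second is not: potential effects of any size, and no effect at all, can generate exactly the same distribution (Theorem 1).
- **Inference from one network.** We estimate the order-sensitive part without estimating any baseline, and prove a central limit theorem that allows both feedback and dependent baselines (Theorem 2). Expected degrees may be bounded. The potential part becomes estimable once the baselines are smoother than Brownian motion (Theorem 3).
- **Optimality.** We prove matching lower bounds for every collection of tie statistics and every $s\ge1/2$ (Theorem 4).

| Baselines | Order-sensitive part | Potential part |
|---|---|---|
| Bounded only | identified | not identified |
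| Smoothness $s=1/2$ | rate $V^{-1/3}$ | not identified |
| Smoothness $s>1/2$ | rate $V^{-2s/(4s+1)}$ | rate $V^{-(2s-1)/(4s+1)}$ |

We use several existing ideas. Removing feedback by inverse weighting goes back to Chamberlain (1992) and Wooldridge (1997); see also Bonhomme, Dano and Graham (2025). Separating fast interactions from slow backgrounds underlies jitter methods (Amarasingham et al., 2012). Lemma 1 is a form of the cycle criterion for potential games (Monderer and Shapley, 1996). The exponent $2s/(4s+1)$ also arises from close pairs in variance estimation (Shen et al., 2020).

Section 2 presents the model and the estimators, Section 3 the theory, and Section 4 the consequences for testing. Section 5 discusses limitations. The proofs are in the Appendix.

## 2. Model and estimation

### 2.1. A Cox network model with unrestricted frailties

Let $\mathcal X$ be a finite set of dyads, such as all ordered pairs $x=(i,j)$ among $n$ nodes. The process $N_x(t)$ counts events on $x$ during $(0,t]$, for $t\le1$, and no two events are simultaneous. Write $N=(N_x)$, and let $A(t)=\{x:N_x(t)>0\}$ be the tie network. The intensity of $N_x$ is

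$$
\lambda_x(t)=\xi_x(t)\exp\{\gamma^\top Z_x(t)\},\qquad Z_x(t)=z_x(N(t-)). \tag{1}
$$

Each $z_x$ is a known bounded function from count vectors to $\mathbb R^p$. The *frailty* $\xi=(\xi_x(\cdot))$ is an unobserved, bounded, nonnegative, jointly measurable process. It is not influenced by the events, so we place it in the initial $\sigma$-field $\mathcal F_0$ of the filtration $(\mathcal F_t)$. Its law $\pi$ is otherwise unrestricted.

The degree functions and exogenous covariate effects of Chen et al. (2025) can be absorbed into $\xi$. So can latent communities, moving latent positions and unrecorded meeting opportunities.

We call the statistics *binary* if $z_x(k)$ depends on $k$ only through the set $A=\{y:k_y>0\}$, and then write $z_x(A)$. Subtracting a constant from $z_x$ only rescales $\xi_x$. We therefore normalise binary statistics by $z_x(\mathcal X)=0$.

### 2.2. Order-sensitive and potential effects

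Let $e_x$ be the unit vector for dyad $x$, and define

$$
S_{xy}(k)=z_x(k)+z_y(k+e_x),\qquad D_{xy}(k)=S_{xy}(k)-S_{yx}(k).
$$

Thus $D_{xy}(k)$ compares the two orders in which events on $x$ and $y$ could follow the state $k$. Put

$$
\mathcal P=\{v\in\mathbb R^p:\ v^\top D_{xy}(k)=0\text{ for all }x,y,k\}.
$$

We write $\gamma=\gamma_\perp+\gamma_{\mathcal P}$ for the orthogonal decomposition along $\mathcal P^\perp$ and $\mathcal P$. These are the order-sensitive and potential parts.

**Lemma 1.** *For binary statistics, $v\in\mathcal P$ if and only if $v^\top z_x(A)=\Phi(A\cup\{x\})-\Phi(A)$ for all $x$ and $A$, for some function $\Phi$ with $\Phi(\emptyset)=0$.*

Potential effects are therefore exactly the change statistics of exponential random graph models, acting on the formation of new ties. Some examples, before normalisation, are as follows.

| Effect | Statistic for dyad $(i,j)$ | Type |
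|---|---|---|
| Inertia | $1\{(i,j)\in A\}$ | potential |
| Reciprocity of new ties | $1\{(j,i)\in A,\ (i,j)\notin A\}$ | potential |
| Triangles, undirected | number of triangles a new tie would close | potential |
| Reciprocity of all events | $1\{(j,i)\in A\}$ | order-sensitive |
| Transitive closure | $1\{(i,l),(l,j)\in A\text{ for some }l\}$ | order-sensitive |

### 2.3. Pairwise estimating equations

Fix a smoothness index $s>0$ and a bandwidth $h$ with $1/h$ an integer. Divide time into windows $W_b=(t_b,t_b+h]$, where $t_b=bh$. A superscript $b$ means evaluation at $N(t_b)$, and $\iint_b$ denotes integration over $u<t$ in $W_b$.

Choose $\varphi\in C^1[0,1]$ with $\varphi(0)=\varphi(1)=0$, $\int\varphi^2=1/2$, and $\int t^l\varphi(t)\,dt=0$ for all integers $0\le l<s$. For $s\le1$, one may take $\varphi(t)=\sin2\pi t$. Set

$$
\chi(u,t)=\varphi'(u)\varphi(t)-\varphi(u)\varphi'(t),
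$$

so that $\iint_{u<t}\chi=1$. A subscript $h$ means that the arguments are mapped affinely from $W_b$ to $(0,1]$. Define

$$
U(\gamma)=\frac1h\sum_b\sum_{x,y}D^b_{xy}\iint_b\chi_h(u,t)\,e^{-\gamma^\top\{Z_x(u)+Z_y(t)\}}\,dN_x(u)\,dN_y(t). \tag{2}
$$

This is a sum over pairs of events in the same window, with values in $\mathcal P^\perp$. At the true value $\gamma^*$, the exponential weights remove the feedback. Antisymmetry then reduces the drift to products of two oscillatory integrals of the frailties.

Let $K$ be a known bound on $|\gamma^*|$. The estimator $\widehat\gamma$ minimises $|U(\gamma)|$ over $\{\gamma\in\mathcal P^\perp:|\gamma|\le K+1\}$. We write $\dot U$ for the derivative of $U$, and $\widehat\Omega$ for the sum, over pairs of events, of the outer products of the summands of $U(\widehat\gamma)$.

Potential effects require a second equation. For binary statistics, let $z_x^{\mathcal P}$ be the projection of $z_x$ on $\mathcal P$, and let $\mathcal Z$ be the set of its nonzero values. For $\zeta\in\mathcal Z$, put $1^b_{x\zeta}=1\{z_x^{\mathcal P}(N(t_b))=\zeta\}$ and

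$$
U_\zeta(\gamma)=\frac1{h^2}\sum_b\sum_x1^b_{x\zeta}\iint_b\varphi_h(u)\varphi_h(t)\,e^{-\gamma^\top\{Z_x(u)+Z_x(t)\}}\,dN_x(u)\,dN_x(t). \tag{3}
$$

The joint estimator $\widetilde\gamma$ minimises $|U(\gamma)|+h\max_\zeta|U_\zeta(\gamma)|$ over $|\gamma|\le K$.

## 3. Theoretical properties

### 3.1. Identification

Call $\pi$ *active* if, with positive probability, $\min_x\xi_x(t)>0$ on a set of times of positive Lebesgue measure.

**Theorem 1.** *Consider model (1) on any finite set of dyads.*

*(a) If $\pi$ is active and $(\gamma,\pi)$ and $(\gamma',\pi')$ give the same law of $N$, then $\gamma_\perp=\gamma'_\perp$.*

*(b) Suppose that the statistics are binary. For every $\gamma$ and every bounded set $\mathcal V\subset\mathcal P$, there are active frailty laws $\pi_v$, $v\in\mathcal V$, such that the law of $N$ under $(\gamma+v,\pi_v)$ does not depend on $v$. Under each $\pi_v$, every frailty has the form $\xi_x(t)=1\{t>\tau_x\}$.*

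**Remark 1.** The heterogeneity in part (b) is simple: each pair of nodes becomes able to interact at an unrecorded time. This suffices to imitate any amount of inertia or triangle closure in tie formation. By part (a), no frailty process can imitate transitive closure.

### 3.2. Consistency and asymptotic normality

We now observe a single network, and all quantities may depend on $n$ unless stated otherwise. Let $V\to\infty$ be a deterministic sequence. The symbols $c>0$ and $\lesssim$ refer to constants that do not depend on $n$.

**Condition 1.** We have $|z_x|\le K$ and $|\gamma^*|\le K$, with $p$, $K$ and $\mathcal P$ fixed.

**Condition 2.** There are neighbourhoods $\partial x\ni x$, with $y\in\partial x$ if and only if $x\in\partial y$, such that $z_x(k)$ depends only on $(k_y)_{y\in\partial x}$. There are $\mathcal F_0$-measurable bounds $\rho_x\ge\sup_t\xi_x(t)$ and a number $\Lambda$ such that $\sum_{y\in\partial x}\rho_y\le\Lambda$ for all $x$.

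Let $\mathcal E_b=\{(x,y):D^b_{xy}\ne0\}$ be the set of informative pairs. It is symmetric, and $(x,y)\in\mathcal E_b$ implies $y\in\partial x$. With $0/0=0$ and $s'=\min(s,1)$, define

$$
\varpi_{x,b}=h\rho_x\sum_{y:(x,y)\in\mathcal E_b}\rho_y,\qquad
\epsilon_{x,b}(r)^2=\inf_{P}\frac1h\int_{W_b}(\xi_x/\rho_x-P)^2,\qquad
m^b_{xy}=\int_{W_b}\xi_x\xi_y,
$$

where $P$ ranges over polynomials of degree less than $r$.

**Condition 3.** $\ \mathbb E\sum_{b,x}\varpi_{x,b}\{1+h^{-2s}\epsilon_{x,b}(s)^2+h^{-2s'}\epsilon_{x,b}(s')^2\}\lesssim V$.

**Condition 4.** With probability tending to one, $\sum_b\sum_{x,y}(a^\top D^b_{xy})^2m^b_{xy}\ge cV|a|^2$ for all $a\in\mathcal P^\perp$.

**Condition 5.** The matrix

$$
\Sigma=\Big(\iint_{u<t}\chi^2\Big)\sum_b\sum_{x,y}(D^b_{xy})^{\otimes2}\exp\{-(2\gamma^*_\perp-\gamma^*)^\top S^b_{xy}\}\,m^b_{xy}
$$

equals $\overline\Sigma+o_p(V)$ for some $\mathcal F_0$-measurable symmetric matrix $\overline\Sigma$.

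**Condition 6.** The statistics are binary, $\Lambda=O(1)$, and $\mathcal Z$ is a fixed finite set spanning $\mathcal P$. Condition 3 still holds after adding to $\mathcal E_b$ the pairs $(x,x)$ with $z^{\mathcal P}_x(N(t_b))\neq0$. With probability tending to one, $\sum_{b,x}1^b_{x\zeta}\int_{W_b}\xi_x^3\ge cV$ for each $\zeta\in\mathcal Z$.

Conditions 3 and 4 define $V$ as the number of informative pairs of dyads, weighted by their rates. Condition 3 also imposes smoothness, but only in mean square and on average over dyads. Paths with bounded Hölder norm of order $s$ have $\epsilon(s)\lesssim h^s$. Diffusions and jump processes with mean-square increments of order $|t-u|$ correspond to $s=1/2$.

Condition 5 is a stability condition and Condition 6 concerns potential effects. None of the conditions requires independence or mixing of the frailties. In sparse networks, stability is automatic.

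**Proposition 1.** *Assume Conditions 1 and 2, $\Lambda=O(1)$ and $\sum_x\rho_x=o_p(V^2)$. Then the sums in Conditions 4, 5 and 6 differ from their conditional expectations given $\mathcal F_0$ by $o_p(V)$. In particular, Condition 5 holds.*

Write $\varepsilon=h^{2s}+(Vh)^{-1/2}$.

**Theorem 2.** *Assume Conditions 1–4, with $h\to0$, $\Lambda h\to0$ and $Vh\to\infty$.*

*(a) We have $|\widehat\gamma-\gamma^*_\perp|=O_p(\varepsilon+\Lambda h|\gamma^*_{\mathcal P}|)$.*

*(b) Suppose also that Condition 5 holds, $Vh^{4s+1}\to0$ and $V\Lambda^2h^3|\gamma^*_{\mathcal P}|^2\to0$. Then, in orthonormal coordinates on $\mathcal P^\perp$,*

$$
\widehat\Omega^{-1/2}\,\dot U(\widehat\gamma)\,(\widehat\gamma-\gamma^*_\perp)\ \xrightarrow{d}\ N(0,I).
$$

**Remark 2.** Consider transitive closure. Suppose the frailties vanish outside a latent graph that has bounded degrees and at least $cn$ transitive triples. On this graph, suppose they lie between two positive constants and have smoothness $s$.

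Conditions 1–3 then hold with $V=n$ and $\Lambda=O(1)$. For a transitive triple $(i,l,j)$ and $t_b\ge1/2$, the conditional probability that $(l,j)$ is the only tie touching these nodes is bounded below. In that state $D_{(i,l),(i,j)}=1$, so Proposition 1 gives Conditions 4 and 5.

The closure effect is therefore estimable at rate $n^{-2s/(4s+1)}$ from one network with bounded expected degrees. The latent graph may be connected and need not be known. The rate is $n^{-1/3}$ for diffusion frailties, and $n^{-4/9}$ for the twice differentiable paths assumed by Chen et al. (2025).

The next theorem recovers the potential part when $s>1/2$. It also removes the term $\Lambda h|\gamma^*_{\mathcal P}|$ from Theorem 2(a).

**Theorem 3.** *Assume Conditions 1–4 and 6, with $s>1/2$, $h\to0$ and $Vh^3\to\infty$. Then*

$$
|\widetilde\gamma_\perp-\gamma^*_\perp|=O_p(\varepsilon),\qquad|\widetilde\gamma_{\mathcal P}-\gamma^*_{\mathcal P}|=O_p(\varepsilon/h).
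$$

*For $h\asymp V^{-1/(4s+1)}$, these rates are $V^{-2s/(4s+1)}$ and $V^{-(2s-1)/(4s+1)}$.*

### 3.3. Minimax optimality

The rates cannot be improved even in networks with a very simple structure. Fix a finite set of dyads $\mathcal X_0$ and any binary statistics on it such that $v^\top z\not\equiv0$ for $v\ne0$. Let the network consist of $V$ non-interacting copies of $\mathcal X_0$, with independent frailties drawn from a common law $\pi$.

For $L>0$, let $\Pi_s$ be the class of laws satisfying $0\le\xi_x\le1$, $\pi(\xi\equiv1)\ge1/2$ and, with $\rho_x=1$,

$$
\sup_h\ \mathbb E\sum_{x\in\mathcal X_0}\sum_bh\{h^{-2s}\epsilon_{x,b}(s)^2+h^{-2s'}\epsilon_{x,b}(s')^2\}\le L. \tag{4}
$$

**Theorem 4.** *Let $s\ge1/2$ and let $v$ be a unit vector. Put $q=1$ if $v\in\mathcal P$ and $q=0$ otherwise. There is $c>0$ such that, for all large $V$ and*

$$
\delta=cV^{-(2s-q)/(4s+1)},
$$

*some $\pi_0,\pi_1\in\Pi_s$ make the laws of the network under $(0,\pi_0)$ and $(\delta v,\pi_1)$ differ by at most $1/2$ in total variation.*

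*Consequently, over $|\gamma|\le K$ and $\pi\in\Pi_s$, the minimax rates in probability are $V^{-2s/(4s+1)}$ for $\gamma_\perp$ and $V^{-(2s-1)/(4s+1)}$ for $\gamma_{\mathcal P}$, whenever the corresponding subspace is nonzero.*

**Remark 3.** The lower bounds also hold for strictly positive frailties. Replacing $\xi$ by $(1-V^{-2})\xi+V^{-2}$ preserves membership of $\Pi_s$ and changes the law of the network by $O(1/V)$ in total variation.

## 4. Hypothesis testing

Under the assumptions of Theorem 2(b), the hypothesis $\gamma^*_\perp=\gamma_0$ can be tested with

$$
\big|\widehat\Omega^{-1/2}\dot U(\widehat\gamma)(\widehat\gamma-\gamma_0)\big|^2 .
$$

Its null limit is chi-squared with $\dim\mathcal P^\perp$ degrees of freedom. The power tends to one when $(Vh)^{1/2}|\gamma^*_\perp-\gamma_0|\to\infty$. Taking $\gamma_0=0$ tests whether heterogeneity alone can explain the data.

No such test is available for potential effects unless the frailties are restricted further. Suppose a test of $\gamma=0$ has level $\alpha$ for all frailties with one jump. By Theorem 1(b), for every $v\in\mathcal P$, however large, its power against $\gamma=v$ is at most $\alpha$ under some active frailty law.

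## 5. Discussion

For statistics of the tie network, whether an effect can be separated from arbitrary heterogeneity is decided by the algebraic condition $v^\top D_{xy}\not\equiv0$. This condition can be checked before seeing any data. Conclusions about the remaining effects rely on some restriction on the frailties, and within the smoothness scale the threshold is $s=1/2$.

Several cases are not settled here.

- For $s<1/2$, Theorem 2 gives an upper bound that we have not matched from below.
- Theorem 1(b) uses binary statistics and frailties that can vanish. It does not cover frailties with a fixed positive lower bound.
- We have assumed constant coefficients, exact time stamps and statistics without decaying memory.
- We have not studied bandwidth selection or finite-sample performance.

## Appendix. Proofs

We repeatedly use Möbius inversion. Any function $f$ on the subsets of a finite set $O$ can be written as

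$$
f(A)=\sum_{B\subseteq O}\hat f(B)\,1\{A\cap B=\emptyset\},\qquad \hat f(\emptyset)=f(O),\quad|\hat f(B)|\le2^{|O|}\max|f|. \tag{5}
$$

### A.1. Proofs of Lemma 1 and Theorem 1

*Proof of Lemma 1.* If $\Phi$ exists, then $v^\top S_{xy}(A)=\Phi(A\cup\{x,y\})-\Phi(A)$, which is symmetric in $x$ and $y$.

Conversely, let $v\in\mathcal P$. For $x\in A$ we have $D_{xy}(A)=z_x(A)-z_x(A\cup\{y\})$. Hence $v^\top z_x(A)=v^\top z_x(\mathcal X)=0$. Define $\Phi(A)$ by adding the elements of $A$ one at a time and summing the corresponding values of $v^\top z$. Exchanging two adjacent elements changes the sum by some $v^\top D_{xy}=0$. So $\Phi$ is well defined and has the required increments. ∎

*Proof of Theorem 1(a).* Fix $x,y,k$. Count pairs of successive events at most $\eta$ apart, where the first is on $x$ and occurs in state $k$, and the second is on $y$. The expected count is

$$
e^{\gamma^\top S_{xy}(k)}\,\mathbb E\int_0^11\{N(u-)=k\}\,\xi_x(u)\int_u^{(u+\eta)\wedge1}\xi_y(t)\{1+O(\eta)\}\,dt\,du,
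$$

where $1+O(\eta)$ is the probability of no intervening event. Divide by $\eta$ and let $\eta\to0$. By Lebesgue's differentiation theorem and bounded convergence, the limit is

$$
e^{\gamma^\top S_{xy}(k)}\ \mathbb E\int_0^11\{N(u)=k\}\,\xi_x(u)\xi_y(u)\,du .
$$

The expectation is symmetric in $x$ and $y$. It is also positive. Indeed, let $T$ be the set of times at which all frailties are positive. For almost every $u\in T$, the set $T\cap[0,u]$ has positive measure, so $P(N(u)=k\mid\xi)>0$.

The ratio of the limits for $(x,y)$ and $(y,x)$ is therefore $\exp\{\gamma^\top D_{xy}(k)\}$. This ratio is determined by the law of $N$, so $\gamma'-\gamma\in\mathcal P$. ∎

*Proof of Theorem 1(b).* Constants in this proof may depend on $\mathcal X$, $z$, $\gamma$ and $\mathcal V$. Let $\tau\in([0,1)\cup\{2\})^{\mathcal X}$ and $\xi_x(t)=1\{t>\tau_x\}$. Let $T_x$ be the first event time on $x$, with $T_x=\infty$ if there is no event. Put

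$$
I_\tau=\prod_x1\{T_x>\tau_x\},\qquad O_t=\{x:\tau_x<t\}.
$$

Then $I_\tau I_{\tau'}=I_{\tau\vee\tau'}$, where $\vee$ is the coordinatewise maximum.

*Step 1: expanding the likelihood.* Let $\Phi_v$ be the potential from Lemma 1. Relative to independent unit Poisson processes, the density of $N$ under $(\gamma+v,\tau)$ is $Q\,I_\tau e^{F}$. Here $Q=e^{|\mathcal X|}\prod_{\text{events }(x,t)}e^{\gamma^\top Z_x(t)}$ does not depend on $(v,\tau)$, and

$$
F=\Phi_v(A(1))-\int_0^1f_t(A(t))\,dt,\qquad f_t(A)=\sum_{x\in O_t}e^{(\gamma+v)^\top z_x(A)}.
$$

On $\{I_\tau=1\}$ we have $A(t)\subseteq O_t$. On the same event, $1\{A(t)\cap B=\emptyset\}$ equals $I_{\tau\vee t1_B}$ for $t<1$ and $I_{\tau\vee2\cdot1_B}$ for $t=1$. Applying (5) with $O=O_t$ gives, on this event,

$$
F=d_v(\tau)+\int I_{\tau'}\,\sigma_{v,\tau}(d\tau').
$$

The function $d_v$ is bounded and nonrandom. The nonrandom signed measure $\sigma_{v,\tau}$ satisfies $|\sigma_{v,\tau}|\le\bar\sigma_\tau$ for all $v\in\mathcal V$, where

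$$
\bar\sigma_\tau=C\sum_{B\ne\emptyset}\Big[\int_0^11\{B\subseteq O_t\}\,\delta_{\tau\vee t1_B}\,dt+1\{B\subseteq O_1\}\,\delta_{\tau\vee2\cdot1_B}\Big].
$$

Let $*$ denote convolution with respect to $\vee$. Define the kernels

$$
\mathsf E_v(\tau,\cdot)=\sum_{l\ge1}\frac{\sigma_{v,\tau}^{*l}}{l!},\qquad\mathsf K(\tau,\cdot)=\sum_{l\ge1}\frac{\bar\sigma_\tau^{*l}}{l!}.
$$

Then $|\mathsf E_v|\le\mathsf K$, and both kernels are supported on $\tau'\ge\tau$. Expanding the exponential yields

$$
I_\tau e^F=e^{d_v(\tau)}\Big\{I_\tau+\int I_{\tau'}\,\mathsf E_v(\tau,d\tau')\Big\}. \tag{6}
$$

*Step 2: constructing positive mixing laws.* Let $w(\tau)=\exp(-a\sum_x\tau_x)$. If $x\in B\subseteq O_t$, then $w(\tau\vee t1_B)\le w(\tau)e^{-a(t-\tau_x)}$. If $B\subseteq O_1$ is nonempty, then $w(\tau\vee2\cdot1_B)\le w(\tau)e^{-a}$. Hence

$$
\int w\,d\bar\sigma_\tau\lesssim(a^{-1}+e^{-a})\,w(\tau).
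$$

The mass of $\bar\sigma_\tau$ is bounded and $w(\tau'\vee\tau'')\le w(\tau')$. So $\mathsf Kw\le w/6$ once $a$ is large enough. Since $w$ is bounded away from zero, the measure $\mu=\sum_{l\ge0}\delta_0(3\mathsf K)^l$ is finite. It satisfies $\mu\mathsf K\le\mu/3$.

Set $\mu_v=\sum_{l\ge0}\mu(-\mathsf E_v)^l$. Then

$$
\mu_v\ge\mu\Big(1-\sum_{l\ge1}3^{-l}\Big)=\mu/2,\qquad\mu_v+\mu_v\mathsf E_v=\mu .
$$

By (6), mixing the densities against the positive measure $e^{-d_v}\mu_v$ gives $Q\int I_\tau\,\mu(d\tau)$ for every $v$. Each density integrates to one, so the measures $e^{-d_v}\mu_v$ all have the same mass. Normalising them gives the laws $\pi_v$. Each has an atom at $\tau=0$ and is therefore active. ∎

### A.2. Sums over pairs of events

Define $dR_x=e^{-\gamma^{*\top}Z_x}dN_x$ and $dM_x=dR_x-\xi_x\,dt$. The $M_x$ are orthogonal square-integrable martingales, with $d\langle M_x\rangle\lesssim\rho_x\,dt$. Given $\mathcal F_{t_b}$, the events in $W_b$ can be generated by thinning independent Poisson processes with rates $e^{K^2}\rho_x$.

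Put $r_{x,b}=h\sum_{y:(x,y)\in\mathcal E_b}\rho_y$. Then $\varpi_{x,b}=\rho_xr_{x,b}$ and, for large $n$, $r_{x,b}\le\Lambda h\le1$. The arguments below also apply to the enlarged sets $\mathcal E_b$ of Condition 6.

Let $\kappa$ be a bounded function on $\{0\le u<t\le1\}$. Let $G_{xy}(u)$ be uniformly bounded predictable processes that vanish on $W_b$ unless $(x,y)\in\mathcal E_b$. Define

$$
T(G,\kappa)=\frac1h\sum_b\sum_{x,y}\iint_bG_{xy}(u)\,\kappa_h(u,t)\,dR_x(u)\,dR_y(t).
$$

Let $\overline T$ be the same expression with $\xi_x(u)\xi_y(t)\,du\,dt$ in place of $dR_x(u)\,dR_y(t)$. We call $G$ *frozen* if, on each $W_b$, it equals an $\mathcal F_{t_b}$-measurable array $G^b$.

**Lemma 2.** *Under Conditions 1–3 the following hold.*

*(i) $\mathbb E(T-\overline T)^2\lesssim V/h$.*

*(ii) If $G$ is frozen, then $\mathbb E\big|\overline T-(\iint_{u<t}\kappa)\sum_{b,x,y}G^b_{xy}m^b_{xy}\big|\lesssim Vh^{s'}$.*

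*(iii) If $G$ is frozen and antisymmetric, then $\mathbb E|\overline T(G,\chi)|\lesssim Vh^{2s}$.*

*(iv) Let $n_2$ count pairs of events in a common window $W_b$ on dyads $(x,y)\in\mathcal E_b$. Let $n_3$ count triples formed by such a pair and a third event in $W_b$ on $\partial x\cup\partial y$. Then $\mathbb En_2\lesssim Vh$ and $\mathbb En_3\lesssim V\Lambda h^2$.*

*Proof.* (i) We have

$$
T-\overline T=\frac1h\sum_y\int H_y\,dM_y+\frac1h\sum_x\int H'_x\,dM_x, \tag{7}
$$

where, on $W_b$, the predictable integrands are

$$
H_y(t)=\sum_x\int_{(t_b,t)}G_{xy}(u)\kappa_h(u,t)\,dR_x(u),\qquad
H'_x(u)=\sum_yG_{xy}(u)\int_u^{t_b+h}\kappa_h(u,t)\xi_y(t)\,dt.
$$

Up to a constant, $|H_y|$ is conditionally dominated by a Poisson variable with mean $O(r_{y,b})$. Thus

$$
\mathbb E(H_y^2+H_y^4\mid\mathcal F_{t_b})\lesssim r_{y,b}. \tag{8}
$$

The first term of (7) therefore has variance $\lesssim h^{-1}\mathbb E\sum\varpi_{y,b}\lesssim V/h$. Since $|H'_x|\lesssim r_{x,b}$, the second has variance $\lesssim\Lambda V$.

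(ii) Replace $\xi_x$ and $\xi_y$ by their means over $W_b$. The error for $(x,y,b)$ is $\lesssim h\rho_x\rho_y\{\epsilon_{x,b}(s')+\epsilon_{y,b}(s')\}$. Sum these errors and apply the Cauchy–Schwarz inequality and Condition 3.

(iii) Interchanging $(x,u)$ and $(y,t)$ in the second term of $\chi$ gives

$$
\overline T=\frac1h\sum_{b,x,y}G^b_{xy}\int_{W_b}(\varphi')_h\,\xi_x\int_{W_b}\varphi_h\,\xi_y .
$$

Both $\varphi$ and $\varphi'$ are orthogonal to polynomials of degree less than $s$. The two integrals are therefore $\lesssim h\rho_x\epsilon_{x,b}(s)$ and $\lesssim h\rho_y\epsilon_{y,b}(s)$. Hence $|\overline T|\lesssim\sum\varpi_{x,b}\epsilon_{x,b}(s)^2$.

(iv) Use the second and third factorial moments of the dominating Poisson processes, together with $\sum_{x'\in\partial x\cup\partial y}\rho_{x'}\le2\Lambda$. ∎

We combine Lemma 2 with two devices.

*Freezing.* An informative pair of events with no third event as in (iv) satisfies $Z_x(u)+Z_y(t)=S^b_{xy}$. Making this replacement in a bounded summand changes $T$ by $O(n_3/h)=O_p(V\Lambda h)$.

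*Uniformity.* Suppose $G$ contains a factor $\exp(-\theta^\top S^b_{xy})$. Expand this factor in its power series and apply the lemma to each coefficient. Since $|S^b_{xy}|\le2K$, the resulting series of $L^1$ bounds converges. The $O_p$ bounds therefore hold uniformly over bounded $\theta$.

**Lemma 3.** *Under the assumptions of Theorem 2(a), uniformly over bounded $v\in\mathcal P$ and $a\in\mathcal P^\perp$,*

$$
|U(\gamma^*+v)|\le O_p(V)\,(\varepsilon+\Lambda h|v|), \tag{9}
$$

*and, with probability tending to one,*

$$
a^\top\{U(\gamma^*+v+a)-U(\gamma^*+v)\}\le-cV|a|^2. \tag{10}
$$

*Proof.* Freezing gives

$$
U(\gamma^*+v)=T(De^{-v^\top S},\chi)+|v|\,O_p(V\Lambda h), \tag{11}
$$

because each affected summand changes by $O(|v|/h)$. Here $S_{xy}$ may be replaced by its projection on $\mathcal P$, which is symmetric in $x$ and $y$. All coefficients in the power series are then antisymmetric. Parts (i) and (iii) of Lemma 2 give (9).

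Freezing and parts (i) and (ii) give, uniformly over bounded $\theta$,

$$
\dot U(\gamma^*+\theta)=-\sum_{b,x,y}D^b_{xy}(S^b_{xy})^\top e^{-\theta^\top S^b_{xy}}m^b_{xy}+o_p(V).
$$

Integrate this from $\theta=v$ to $\theta=v+a$, and symmetrise in $x$ and $y$. Up to $o_p(V)|a|^2$, the left side of (10) equals

$$
\frac12\sum_{b,x,y}e^{-v^\top S^b_{xy}}\,(a^\top S^b_{xy}-a^\top S^b_{yx})\,\big(e^{-a^\top S^b_{xy}}-e^{-a^\top S^b_{yx}}\big)\,m^b_{xy}.
$$

By the mean value theorem this is at most $-c\sum(a^\top D^b_{xy})^2m^b_{xy}$. Condition 4 completes the proof. ∎

### A.3. Proofs of Theorem 2 and Proposition 1

*Proof of Theorem 2.* Take $v=-\gamma^*_{\mathcal P}$, so that $\gamma^*+v=\gamma^*_\perp$. With probability tending to one, (10) and the definition of $\widehat\gamma$ give

$$
cV|\widehat\gamma-\gamma^*_\perp|\le|U(\widehat\gamma)-U(\gamma^*_\perp)|\le2|U(\gamma^*_\perp)|.
$$

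Part (a) now follows from (9).

For (b), Lemma 3 shows that, with probability tending to one, $a^\top U(\gamma^*_\perp+a)<0$ on the unit sphere of $\mathcal P^\perp$. Brouwer's theorem then gives a zero inside the sphere, so $U(\widehat\gamma)=0$. The second derivatives of $U$ are uniformly $O(n_2/h)=O_p(V)$, and $|\widehat\gamma-\gamma_\perp^*|=O_p\{(Vh)^{-1/2}\}$. Consequently

$$
\dot U(\widehat\gamma)(\widehat\gamma-\gamma^*_\perp)=-U(\gamma^*_\perp)+o_p\{(V/h)^{1/2}\}.
$$

Let $G=De^{-v^\top S}$ and $\kappa=\chi$, and let $\mathcal M$ be the first martingale in (7). By (11), Lemma 2(iii), the variance bound for the second martingale, and the bandwidth assumptions,

$$
U(\gamma^*_\perp)=\mathcal M(1)+o_p\{(V/h)^{1/2}\}.
$$

The optional variation of $\mathcal M$ satisfies

$$
h[\mathcal M](1)=\frac1h\sum_{\text{events }(y,t)}H_y(t)^{\otimes2}e^{-2\gamma^{*\top}Z_y(t)}.
$$

On expanding $H_y^{\otimes2}$, products of two different earlier events contribute $O(n_3/h)=o_p(V)$. After freezing, the remaining terms equal $T(G^{\otimes2}e^{-\gamma^{*\top}S},\chi^2)+o_p(V)$. By Lemma 2(i) and (ii), this is $\Sigma+o_p(V)$.

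The same calculation gives $h\widehat\Omega=\Sigma+o_p(V)$, since replacing $\widehat\gamma$ by $\gamma_\perp^*$ costs $O(n_2/h)|\widehat\gamma-\gamma_\perp^*|$.

By Conditions 4 and 5, the $\mathcal F_0$-measurable event $\overline\Sigma\succeq cVI$ has probability tending to one for some $c>0$. Multiply $h^{1/2}\overline\Sigma^{-1/2}\mathcal M$ by the indicator of this event. The result is a martingale whose optional variation at time 1 tends to $I$ in probability. By (8), the expected sum of the fourth powers of its jumps is

$$
\lesssim(h/V)^2\,h^{-4}\,hV=(Vh)^{-1}\to0.
$$

These two properties imply convergence to $N(0,I)$, by Rebolledo's theorem (Andersen et al., 1993, Theorem II.5.1). Finally, $(h\widehat\Omega)^{-1/2}\overline\Sigma^{1/2}\to I$ in probability. ∎

*Proof of Proposition 1.* Condition on $\mathcal F_0$, and construct $N$ by thinning marked Poisson processes with rates $e^{K^2}\rho_x$. Let $F$ be an entry of one of the three sums; in Condition 4, use the matrix of the quadratic form. The Poincaré inequality (Last and Penrose, 2017, Theorem 18.7) bounds $\operatorname{var}(F)$ by the expected squared effect of adding one point, integrated against the Poisson intensity.

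After adding a point, let $\mathcal D(t)$ consist of its dyad and all dyads whose counts have differed by time $t$. A new dyad $y$ can join $\mathcal D$ only at a Poisson point on $y$, and only when $\partial y$ meets $\mathcal D$. Thus $|\mathcal D|$ increases at rate at most $e^{K^2}\Lambda|\mathcal D|$. Comparison with a Yule process gives $\mathbb E|\mathcal D(1)|^2\lesssim1$.

Only summands involving a neighbour of $\mathcal D(1)$ can change, so

$$
|\text{change in }F|\lesssim\sum_{x'\in\mathcal D(1)}\sum_{x\in\partial x'}\sum_{y\in\partial x}\rho_x\rho_y\le\Lambda^2|\mathcal D(1)|.
$$

Hence $\operatorname{var}(F\mid\mathcal F_0)\lesssim\sum_x\rho_x=o_p(V^2)$. ∎

### A.4. Proof of Theorem 3

For $u$ in the closure of $W_b$, let $\Psi_{x,b}(u)=\int_u^{t_b+h}\varphi_h\xi_x$. Then $|\Psi_{x,b}|\lesssim h\rho_x$. Also $|\Psi_{x,b}(t_b)|\lesssim h\rho_x\epsilon_{x,b}(s)$, and therefore

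$$
h^{-2}\sum_{b,x}1^b_{x\zeta}\,\Psi_{x,b}(t_b)^2=O_p(Vh^{2s-1}). \tag{12}
$$

*Step 1: the drift along $\mathcal P$.* Let $v\in\mathcal P$ be bounded. Put $w(\zeta)=e^{-v^\top\zeta}$ and $\Delta=\max_{\zeta\in\mathcal Z}|w(\zeta)-1|$. Since $\mathcal Z$ spans $\mathcal P$, we have $\Delta\ge c|v|$.

Write $w_x(u)=w\{z_x^{\mathcal P}(N(u))\}$. By Lemma 1, $w_x=1$ after the first event on $x$. Thus $hU_\zeta(\gamma^*+v)$ has the form $T(G,\kappa)$, with $G_{xx}(u)=1^b_{x\zeta}w_x(u-)$ and $\kappa(u,t)=\varphi(u)\varphi(t)$. Lemma 2(i) applies uniformly in $v$, because $w_x$ is a linear combination of finitely many indicators that do not depend on $v$.

Integration by parts gives

$$
\int_{W_b}w_x\,\varphi_h\xi_x\,\Psi_{x,b}\,du=\tfrac12w_x(t_b)\Psi_{x,b}(t_b)^2+\tfrac12\int_{W_b}\Psi_{x,b}^2\,dw_x .
$$

Together with (12), this yields

$$
U_\zeta(\gamma^*+v)=\frac1{2h^2}\sum_{b,x}1^b_{x\zeta}\int_{W_b}\Psi_{x,b}^2\,dw_x+O_p(V\varepsilon/h).
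$$

The process $w_x$ jumps only at events on $\partial x$, and by at most $2\Delta$. Given $\mathcal F_{t_b}$, the expected number of such events in $W_b$ after the first is $O(h^2)$. These later events contribute at most $\Delta\,O_p(Vh)$ in total. Grouping the first events by the new value of $z^{\mathcal P}_x$, we obtain

$$
U_\zeta(\gamma^*+v)=\sum_{\zeta'\in\mathcal Z\cup\{0\}}\nu_{\zeta\zeta'}\{w(\zeta')-w(\zeta)\}+\Delta\,O_p(Vh)+O_p(V\varepsilon/h), \tag{13}
$$

where the weights $\nu_{\zeta\zeta'}\ge0$ do not depend on $v$.

*Step 2: a lower bound on the drift.* An event on $x$ sends $z_x^{\mathcal P}$ to zero, so

$$
\nu_{\zeta0}\ge\frac1{2h^2}\sum_{b,x}1^b_{x\zeta}\int_{W_b}\Psi_{x,b}^2\,dN_x-O_p(Vh).
$$

Replacing $dN_x$ by $\lambda_x\,dt$ introduces a martingale with variance $O(V)$, and $\lambda_x\ge c\,\xi_x$. Approximating $\xi_x$ by its mean over $W_b$ gives

$$
h^{-2}\int_{W_b}\Psi_{x,b}^2\,\xi_x=c_\varphi\int_{W_b}\xi_x^3+O\{h\rho_x^3\epsilon_{x,b}(s')\},\qquad c_\varphi=\int_0^1\Big(\int_u^1\varphi\Big)^2du>0 .
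$$

Condition 6 now shows that $\nu_{\zeta0}\ge cV$ for all $\zeta\in\mathcal Z$, with probability tending to one.

Choose $\zeta$ with $|w(\zeta)-1|=\Delta$. All nonzero terms of the sum in (13) then have the same sign, and the term $\zeta'=0$ has absolute value $\nu_{\zeta0}\Delta$. Hence, uniformly in $v$,

$$
\max_\zeta|U_\zeta(\gamma^*+v)|\ge cV|v|-O_p(V\varepsilon/h). \tag{14}
$$

Setting $v=0$ in (13) also gives $\max_\zeta|U_\zeta(\gamma^*)|=O_p(V\varepsilon/h)$.

*Step 3: the joint estimator.* The gradient of $U_\zeta$ is $O_p(V)$ uniformly on bounded sets. Indeed, freezing costs $O(n_3/h^2)=O_p(V)$. The frozen sum is $O_p(V\varepsilon/h)=o_p(V)$, by Lemma 2(i), (12) and the identity

$$
\iint_b\varphi_h(u)\varphi_h(t)\xi_x(u)\xi_x(t)\,du\,dt=\Psi_{x,b}(t_b)^2/2.
$$

Write $\widetilde\gamma=\gamma^*+v+a$, with $v\in\mathcal P$ and $a\in\mathcal P^\perp$. The criterion at $\gamma^*$, and hence at $\widetilde\gamma$, is $O_p(V\varepsilon)$. Lemma 3, (14) and the gradient bound give

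$$
|a|\le O_p(1)\,(\varepsilon+h|v|),\qquad|v|\le O_p(1)\,(\varepsilon/h+|a|).
$$

Since $h\to0$, it follows that $|v|=O_p(\varepsilon/h)$ and $|a|=O_p(\varepsilon)$. ∎

### A.5. Proof of Theorem 4

We first work with one copy of $\mathcal X_0$. Set

$$
\eta=V^{-1/(4s+1)},\qquad\delta=c\,\eta^{2s-q},\qquad\theta=\delta\eta^{q-1}=c\,\eta^{2s-1}.
$$

Here $c\le1$ will be chosen small, so $\delta,\theta\le c$. Implied constants do not depend on $c$ or $V$. Let $P_{\gamma,\xi}$ denote the law of one copy given its frailty, and let $|N|$ be its total number of events.

*Step 1: a family of smooth frailties.* Choose a smooth $J:\mathbb R\to[0,1]$ with $J=0$ on $(-\infty,-1]$ and $J(t)+J(-t)=1$. Choose a smooth $\psi:\mathbb R\to[0,1]$ supported on $[-1,1]$ with $\int\psi=1$.

For $B\subseteq\mathcal X_0$, $x\in\mathcal X_0$ and $t\in\mathbb R$, define three vectors of functions indexed by $\mathcal X_0$:

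- $J_{B,t}$ equals $J((\cdot-t)/\eta)$ on $B$;
- $\psi_{x,t}$ equals $1-\psi((\cdot-t)/\eta)$ on $x$;
- $0_B$ equals zero on $B$.

All other components equal one. A *mask* is one of these vectors, or a coordinatewise product $\psi_{x,t}J_{B,t'}$.

Our frailties are finite products of masks. We regard each as a list of $l=l(\xi)$ masks, with the empty list giving $\xi\equiv1$. Such a frailty takes values in $[0,1]$ and is locally constant outside at most $2l$ *transition intervals* of length $2\eta$. Its $j$th derivative is $O\{(l/\eta)^j\}$.

Let $r\in\{s,s'\}$. If $h\le\eta$, Taylor's theorem gives $\sum_bh\,\epsilon_{x,b}(r)^2\lesssim l^C\eta(h/\eta)^{2r}$ for a constant $C$. If $h>\eta$, only $O(l)$ windows meet the transition intervals, so the sum is $O(lh)$. Because $1/2\le r\le s$, in both cases

$$
h^{-2r}\sum_bh\,\epsilon_{x,b}(r)^2\lesssim2^l\,\eta^{1-2s}\,1\{l\ge1\}. \tag{15}
$$

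*Step 2: approximating the log-likelihood ratio.* Put $f_x(A)=e^{\delta v^\top z_x(A)}-1=O(\delta)$. Then

$$
\ell_\xi=\log\frac{dP_{\delta v,\xi}}{dP_{0,\xi}}=\delta\sum_{\text{events }(x,t)}v^\top Z_x(t)-\sum_x\int_0^1\xi_x(t)f_x(A(t))\,dt. \tag{16}
$$

For a vector of functions $\omega$, write $Y(\omega)=\prod_{\text{events }(x,t)}\omega_x(t)$. Then $Y(\omega)Y(\omega')=Y(\omega\omega')$. Using (5), define the smoothed version of $f(A(t))$ by

$$
f^\eta(t)=\sum_B\hat f(B)\,Y(J_{B,t}).
$$

It equals $f(A(t))$ if no event lies within $\eta$ of $t$. If exactly one does, at time $T$, then

$$
f^\eta(t)=J\Big(\frac{T-t}\eta\Big)f(A(T-))+\Big\{1-J\Big(\frac{T-t}\eta\Big)\Big\}f(A(T)).
$$

Call an event *good* if it is more than $4\eta$ from every other event, from $0$ and $1$, and from the transition intervals of $\xi$. Let $n_{\rm bad}$ count the remaining events.

Within $\eta$ of a good event at time $T$, the frailty is constant and $f^\eta(t)-f(A(t))$ is odd about $T$. Replacing $f_x(A(t))$ by $f^\eta_x(t)$ in (16) therefore causes an error of only $O(\delta\eta\,n_{\rm bad})$.

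Now consider the first term of (16). If $q=1$, Lemma 1 shows that it equals $\delta\sum_B\hat\Phi(B)Y(0_B)$ exactly. If $q=0$, replace it by

$$
\frac\delta\eta\sum_x\int_0^1\{1-Y(\psi_{x,t})\}\,(v^\top z_x)^\eta(t-2\eta)\,dt.
$$

A good event $(x,T)$ contributes exactly $\delta v^\top Z_x(T)$ to this expression. The error is therefore $O(\delta\,n_{\rm bad})$.

In both cases we have obtained a signed measure $\sigma_\xi$ on masks such that

$$
\tilde\ell_\xi=\int Y(\omega)\,\sigma_\xi(d\omega),\qquad\|\sigma_\xi\|\lesssim\theta,\qquad|\ell_\xi-\tilde\ell_\xi|\lesssim\delta\eta^q\,n_{\rm bad}.
$$

Moreover, $|\ell_\xi|+|\tilde\ell_\xi|\lesssim1+|N|$.

Under $P_{0,\xi}$ the events are a thinning of unit Poisson processes. Given that those processes have $j$ points in total, the probability that some point is bad is $\lesssim\eta(j^2+lj)$. Writing $d_H$ for the $L^2$ distance between square-root densities, we get

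$$
d_H^2\big(P_{\delta v,\xi},\,e^{\tilde\ell_\xi}P_{0,\xi}\big)\lesssim\delta^2\eta^{2q}\,\mathbb E\big[e^{C|N|}|N|^2\,1\{n_{\rm bad}>0\}\big]\lesssim(1+l)\,\delta^2\eta^{2q+1}=\frac{(1+l)c^2}{V}. \tag{17}
$$

*Step 3: constructing the two frailty laws.* The Poisson density formula gives

$$
Y(\omega)\,P_{0,\xi}=\exp\Big\{-\sum_x\int\xi_x(1-\omega_x)\Big\}\,P_{0,\xi\omega}.
$$

Expanding $e^{\tilde\ell_\xi}$ in its power series therefore yields

$$
e^{\tilde\ell_\xi}P_{0,\xi}=P_{0,\xi}+\int P_{0,\xi'}\,\mathsf E(\xi,d\xi').
$$

The signed kernel $\mathsf E$ appends one or more masks to the list, and

$$
\int2^{l(\xi')}\,|\mathsf E|(\xi,d\xi')\le\big(e^{2\|\sigma_\xi\|}-1\big)2^{l(\xi)}\lesssim\theta\,2^{l(\xi)}.
$$

Let $\mu_*$ be the point mass at the empty list. For small $c$, define

$$
\mu_1=\sum_{j\ge0}\mu_*|\mathsf E|^j,\qquad\mu_0=\mu_1+\mu_1\mathsf E .
$$

Since $\mu_1|\mathsf E|=\mu_1-\mu_*$, we have $\mu_*\le\mu_0\le2\mu_1$. Both measures are thus positive, give mass one to the empty list, and satisfy $\int_{l\ge1}2^l\,d\mu_i\lesssim\theta$.

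Let $\pi_i$ be $\mu_i$ normalised. By (15), the left side of (4) is $\lesssim\theta\eta^{1-2s}=c$. Also $\pi_i(\xi\equiv1)\ge1-O(c)$. Hence $\pi_0,\pi_1\in\Pi_s$ when $c$ is small.

By construction, $\int e^{\tilde\ell_\xi}P_{0,\xi}\,d\mu_1=\int P_{0,\xi}\,d\mu_0$. Convexity of $d_H^2$ and (17) give

$$
d_H^2\Big(\int P_{\delta v,\xi}\,d\mu_1,\ \int P_{0,\xi}\,d\mu_0\Big)\lesssim c^2/V.
$$

Both measures have mass at least one. Normalising them projects their square-root densities onto the unit ball of $L^2$, which does not increase the distance. For $V$ independent copies the squared Hellinger distance is therefore $O(c^2)$. The total variation distance is at most $1/2$ for small $c$.

*Step 4: the minimax rates.* Every estimator errs by at least $\delta/2$, with probability at least $1/4$, under one of the two laws. Taking $v\in\mathcal P^\perp$ and then $v\in\mathcal P$ gives the two lower bounds.

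For the upper bounds, take $\rho_x=1$ and let $\partial x$ be the copy containing $x$. Conditions 1–3 hold by (4). On a copy with $\xi\equiv1$, every tie network has probability bounded below at all times $t\ge1/2$. The law of large numbers therefore gives Conditions 4 and 6 along every sequence with $|\gamma|\le K$ and $\pi\in\Pi_s$.

Take $h\asymp V^{-1/(4s+1)}$. For $s>1/2$, Theorem 3 gives both rates. For $s=1/2$, Theorem 2(a) gives the rate for $\gamma_\perp$, and the constant rate for $\gamma_{\mathcal P}$ is trivial. ∎

## References

Abbring, J. H. and van den Berg, G. J. (2003). The nonparametric identification of treatment effects in duration models. *Econometrica* 71, 1491–1517.

Amarasingham, A., Harrison, M. T., Hatsopoulos, N. G. and Geman, S. (2012). Conditional modeling and the jitter method of spike resampling. *J. Neurophysiol.* 107, 517–531.

Andersen, P. K., Borgan, Ø., Gill, R. D. and Keiding, N. (1993). *Statistical Models Based on Counting Processes*. Springer.

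Bates, G. E. and Neyman, J. (1952). Contributions to the theory of accident proneness II: true or false contagion. *Univ. California Publ. Statist.* 1, 255–275.

Bonhomme, S., Dano, K. and Graham, B. S. (2025). Moment restrictions for nonlinear panel data models with feedback. arXiv:2506.12569.

Butts, C. T. (2008). A relational event framework for social action. *Sociol. Methodol.* 38, 155–200.

Chamberlain, G. (1992). Comment: sequential moment restrictions in panel data. *J. Bus. Econ. Statist.* 10, 20–26.

Chen, Y., Li, F., Schneider, A., Nevmyvaka, Y., Amarasingham, A. and Lam, H. (2023). Detection of short-term temporal dependencies in Hawkes processes with heterogeneous background dynamics. *Proc. Mach. Learn. Res.* 216.

Chen, Y., Qu, L., Xu, J., Yan, T. and Zhou, Y. (2025). Temporal network analysis via a degree-corrected Cox model. arXiv:2507.19868.

Dano, K., Graham, B. S. and Sbai Sassi, Y. (2026). Homophily and transitivity in dynamic network formation. arXiv:2609.14049.

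Feller, W. (1943). On a general class of "contagious" distributions. *Ann. Math. Statist.* 14, 389–400.

Heckman, J. J. and Borjas, G. J. (1980). Does unemployment cause future unemployment? *Economica* 47, 247–283.

Jung, J. and Lee, K. (2026). Common signals, spurious cross-excitation, and identification in multivariate Hawkes processes. arXiv:2610.19428.

Juozaitienė, R. and Wit, E. C. (2024). Nodal heterogeneity can induce ghost triadic effects in relational event models. *Psychometrika* 89, 151–171.

Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process*. Cambridge University Press.

Monderer, D. and Shapley, L. S. (1996). Potential games. *Games Econ. Behav.* 14, 124–143.

Mossel, E. and Sridhar, A. (2026). Detecting mutual excitations in non-stationary Hawkes processes. arXiv:2601.11717.

Nakajima, K. (2026). Relational hyperevent stochastic blockmodels for temporal hypergraphs. arXiv:2612.36675.

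Perry, P. O. and Wolfe, P. J. (2013). Point process modelling for directed interaction networks. *J. R. Statist. Soc. B* 75, 821–849.

Shalizi, C. R. and Thomas, A. C. (2011). Homophily and contagion are generically confounded in observational social network studies. *Sociol. Methods Res.* 40, 211–239.

Shen, Y., Gao, C., Witten, D. and Han, F. (2020). Optimal estimation of variance in nonparametric regression with random design. *Ann. Statist.* 48, 3589–3618.

*When is a Hawkes process a Cox process?* (2026). arXiv:2612.26908.

Wooldridge, J. M. (1997). Multiplicative panel data models without the strict exogeneity assumption. *Econometric Theory* 13, 667–678.
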